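\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\begin{document}

\title[Zeros of $L$-functions of weakly holomorphic forms]
{The Riemann hypothesis for $L$-functions\\ of weakly holomorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
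We locate the zeros of the $L$-functions attached to weakly holomorphic modular
forms by regularized Mellin transforms. For the modular invariant $j$ we prove
the analog of the Riemann hypothesis: every zero in the critical strip is simple
and lies on the critical line. For a self-dual form of any weight and level with
a pole at infinity, a vertical strip about the critical line contains
asymptotically $\frac{T}{\pi}\log T$ zeros up to height $T$, and all but $O(T)$
of them are simple and on that line. The exceptions are governed by the
principal part. If the poles lie only at other cusps, there are just $O(T)$
zeros, and they are governed by an exponential polynomial attached to finitely
many rational points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\it $L$-functions of modular forms with poles}.
The completed $L$-function of a cusp form is its Mellin transform along the
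imaginary axis. For a newform, all its zeros are expected to lie on the critical
line. Hafner \cite{Ha} proved this for a positive proportion of the zeros in
level one. For suitable linear combinations of Euler products, Bombieri and
Hejhal \cite{BH} showed that almost all zeros lie on the line, assuming the
Riemann hypothesis and a spacing hypothesis for the summands.

A weakly holomorphic form may have poles at the cusps. The basic example is
\[
j(z)=q^{-1}+744+\sum_{n\geq1}c(n)q^n,\qquad q=e^{2\pi iz},\quad c(1)=196884 .
\]
Its Dirichlet series and its Mellin integral diverge for every $s$. Bringmann,
Fricke and Kent \cite{BFK} attached $L$-functions to such forms by means of
incomplete gamma functions and studied their special values. Bruinier, Funke and
Imamoglu \cite{BFI} regularized the period of $j$ along the imaginary axis by a
principal value. Using a theta lift, they identified this central value with a
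coefficient of the mock modular form of weight $1/2$ of Duke, Imamoglu and
T\'oth \cite{DIT}. Later work has provided a converse theorem, summation
formulas and further formulas for special values \cite{DLRR,DR,McG}. To our
knowledge the location of the zeros has remained open, even for $j$. It is the
subject of this paper.

\medskip

\noindent{\it The Riemann hypothesis for the $j$-invariant}.
For $\lambda>0$ put $\calE(s,\lambda)=\int_1^\infty e^{-\lambda y}y^{s-1}dy$.
For $\lambda<0$ let $\calE(s,\lambda)$ be the mean of the continuations of this
function through the upper and the lower half of the $\lambda$-plane. With
$c(-1)=1$ we set
\begin{equation}\label{eq:Lj}
\Lambda(j,s)=\sum_{n\neq0}c(n)\big(\calE(s,2\pi n)+\calE(-s,2\pi n)\big).
\end{equation}
This is an even entire function which is real on both axes. Its value at $s=0$
is the regularized period of \cite{BFI}. As for holomorphic forms, we call
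$\re s=k/2$ the critical line in weight $k$, and $|\re s-k/2|\leq1/2$ the
critical strip.

\begin{theorem}\label{th:j}
\begin{itemize}
\item[(i)] Every zero of $\Lambda(j,s)$ with $|\re s|\leq 1/2$ is simple and lies
on the line $\re s=0$. The number of these zeros with $0<\im s\leq T$ is
\[
\frac{T}{\pi}\log\frac{T}{2\pi e}+O(1).
\]
\item[(ii)] With finitely many exceptions, the other zeros are simple and form
four sequences
\[
\pm(2n+1)\pm\frac{i}{\pi}\arcosh(196884)+o(1),\qquad n\to\infty .
\]
\end{itemize}
\end{theorem}

The four sequences take the place of the trivial zeros. Their imaginary parts
tend to $\pm4.10\ldots$.

\medskip

\noindent{\it The main result}.
For a general form the answer depends on the principal part. We give it here for
modular functions of level one. Arbitrary weights and levels are treated in
Section~\ref{sec:main}.

\begin{theorem}\label{th:intro}
Let $f=\sum a(n)q^n\in\R[j]$ be non-constant, and put
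$D(s)=\sum_{n>0}a(-n)n^{-s}$. Fix $A>0$. Then $\Lambda(f,s)$ has
$\frac T\pi\log T+O(T)$ zeros with $|\re s|\leq A$ and $0<\im s\leq T$, and all
but $O(T)$ of them are simple and on the critical line.

If $D$ has no zero in some half plane $\re s>-\delta$ with $\delta>0$, the
number of exceptions is bounded. If $D$ has a zero with $0<\re s<A$, then
$\gg T$ of the zeros are off the line.
\end{theorem}

The Riemann hypothesis thus holds, up to finitely many zeros in each vertical
strip, for every function $j_m=q^{-m}+O(q)$ with $m\geq1$. It fails infinitely
often in the critical strip for $4j_1+5j_2$.

\medskip

\noindent{\it Poles at other cusps}.
In higher level a form can vanish at $0$ and $\infty$ and have poles elsewhere.
Its Mellin integral then converges for all $s$, although its Dirichlet series
converges nowhere. The zeros behave quite differently in this case. As an
example we take the function
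\[
b(z)=\left(\frac{\eta(z)\eta(6z)}{\eta(2z)\eta(3z)}\right)^{12},
\]
which occurs in Beukers' proof of Ap\'ery's theorem \cite{Be}.

\begin{theorem}\label{th:b}
Fix $A>0$. All but finitely many zeros of $\int_0^\infty b(iy)y^{s-1}dy$ with
$|\re s|\leq A$ are simple and purely imaginary. The number of those with
$0<\im s\leq T$ is $\frac{T}{2\pi}\log\frac32+O(1)$.
\end{theorem}

\medskip

\noindent{\it The method}.
A pole at $\infty$ contributes an explicit term to $\Lambda(f,s)$ which grows
exponentially in vertical strips. The $L$-function is therefore close to the sum
of this term and its mirror image in the critical line. Zeros of sums of that
shape have been studied since P\'olya \cite{Po}. The comparison of absolute
values that we use is familiar from the work of Ki \cite{Ki} and of Lagarias and
Suzuki \cite{LS}. The closest analog of the first part of Theorem~\ref{th:intro}
is the theorem of Gonek and Montgomery \cite{GM} on symmetrized partial sums of
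$\zeta(s)$. For the low zeros of $\Lambda(j,s)$ the explicit term no longer
dominates, and we follow the argument of $\Lambda(j,s)$ along the edge of the
critical strip. The numerical input is the value of $c(1)$, the positivity of
the $c(n)$, and $j(i)=1728$.

For poles at other cusps we turn the ray of integration towards the real axis.
As in the circle method of Hardy and Ramanujan \cite{HR}, the integral is then
dominated by saddle points near a few rational numbers.

\medskip

\noindent{\it Scope}.
All our arguments need a pole, so they say nothing about the Riemann hypothesis
for holomorphic forms. The criteria of Section~\ref{sec:main} leave some
borderline cases undecided, see Remark~\ref{rem:border}. When there is a pole at
$\infty$, the principal value also matters: a single branch of the incomplete
gamma function gives a different function, see Remark~\ref{rem:branch}.

\section{Weakly holomorphic forms and their $L$-functions}

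Throughout we write $z=x+iy$, $s=\sigma+it$ and $e(z)=e^{2\pi iz}$. Complex
powers are principal values, and vertical strips have finite width.

\subsection{Weakly holomorphic modular forms}

Let $f\neq0$ be a weakly holomorphic modular form of weight $k\in\R$, with a
unitary multiplier system, for a subgroup $\Gamma\subset\SL_2(\Z)$ of finite
index. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$
there is an expansion
\begin{equation}\label{eq:cusp}
f(z)=(cz+d)^{-k}\sum_{n\geq-\nu_r}a_\gamma(n)e(n\gamma z),
\qquad a_\gamma(-\nu_r)\neq0,
\end{equation}
where $n$ runs through an arithmetic progression of real numbers. The number
$\nu_r$ depends only on the $\Gamma$-orbit of the cusp $r=\gamma^{-1}\infty$. We
say that $f$ has a pole at $r$ if $\nu_r>0$. Since $\Gamma$ has finitely many
cosets, we have uniformly in $\gamma$
\begin{equation}\label{eq:growth}
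y^{k/2}|f(z)|\ll Y^{k/2}e^{2\pi\nu_rY}
\qquad\text{if } Y=\im\gamma z\geq\sqrt3/2 .
\end{equation}
For $\gamma=1$ we write $a(n)=a_\gamma(n)$.

Fix $N>0$ and put $F(w)=f(iw/\sqrt N)$ for $\re w>0$. We call $f$
\emph{self-dual} of level $N$ if
\begin{equation}\label{eq:selfdual}
F(1/y)=y^k\overline{F(y)},\qquad y>0 .
\end{equation}
A root number in this equation can be removed by multiplying $f$ by a constant,
and we do so tacitly in examples.

\subsection{The regularized Mellin transform}

For $\lambda>0$, expanding the exponential in the integral over $(0,1)$ gives
\begin{equation}\label{eq:Epos}
\calE(s,\lambda)=\lambda^{-s}\Gamma(s)-\sum_{m\geq0}\frac{(-\lambda)^m}{m!\,(m+s)} .
\end{equation}
The mean of the two continuations to the negative axis is therefore
\begin{equation}\label{eq:Eneg}
\calE(s,-\lambda)=\cos(\pi s)\lambda^{-s}\Gamma(s)
-\sum_{m\geq0}\frac{\lambda^m}{m!\,(m+s)} .
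\end{equation}
Both functions are entire in $s$, because the poles cancel. We also put
$\calE(s,0)=-1/s$. For a meromorphic function $\phi$ we write
$\phi^*(s)=\overline{\phi(k-\bar s)}$.

\begin{definition}
The $L$-function of a self-dual form $f$ is
\[
\Lambda(f,s)=I(s)+I^*(s),\qquad
I(s)=\sum_na(n)\,\calE\big(s,2\pi n/\sqrt N\big).
\]
\end{definition}

It satisfies $\Lambda^*=\Lambda$, so it is real on the critical line, and it is
holomorphic except possibly at $s=0$ and $s=k$. If $\nu_\infty<0$, then
\eqref{eq:selfdual} gives $\Lambda(f,s)=\int_0^\infty F(y)y^{s-1}dy$. For $f=j$
and $N=1$ the constant term cancels, and we recover \eqref{eq:Lj}.

The first part of the next lemma describes the regularization geometrically: the
path to the cusp is replaced by the mean of two horizontal rays. For the central
value of $j$ this description is due to Zagier, see \cite[Section~3]{BFI}. We put
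\begin{equation}\label{eq:GD}
G(s)=\cos(\pi s)\Gamma(s)\Big(\frac{\sqrt N}{2\pi}\Big)^{s},
\qquad D(s)=\sum_{n>0}a(-n)n^{-s}.
\end{equation}

\begin{lemma}\label{lem:I}
\begin{itemize}
\item[(i)] For $\sigma<0$ we have
\[
I(s)=\frac12\Big(\int_1^{1+i\infty}+\int_1^{1-i\infty}\Big)F(w)w^{s-1}dw .
\]
\item[(ii)] In every vertical strip, $I(s)=G(s)D(s)+O(1)$ for $t\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma<0$ the integral $\int_1^{1\pm i\infty}e^{-\lambda w}w^{s-1}dw$ is
holomorphic in the half plane $\mp\im\lambda>0$ and continuous on its closure.
By Cauchy's theorem it equals $\calE(s,\lambda)$ for $\lambda\geq0$. For
$\lambda<0$ the two integrals are thus the two continuations of
\eqref{eq:Epos}. The series for $F$ converges absolutely and uniformly on
$\re w=1$, and termwise integration gives (i).

The terms of $I(s)$ with $n>0$ add up to the integral over $(1,\infty)$ of
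$y^{s-1}$ times an exponentially decreasing function. This is bounded in
vertical strips. Now (ii) follows from \eqref{eq:Eneg}, since $|m+s|\geq t$.
\end{proof}

\begin{remark}\label{rem:branch}
Using one branch of the incomplete gamma function, as in \cite{BFK}, amounts to
replacing $\cos(\pi s)$ by $e^{-\pi is}$ or $e^{\pi is}$ in \eqref{eq:Eneg}. In
\eqref{eq:Lj} one of the two gamma terms then grows exponentially as
$t\to\pm\infty$, while all other terms stay bounded. The resulting functions are
not real on the critical line, and they have only finitely many zeros in each
vertical strip. Their mean is $\Lambda(j,s)$.
\end{remark}

\subsection{Exponential polynomials}

By an exponential polynomial we mean a finite sum $E(s)=\sum\alpha_\ell e^{\ell s}$
with distinct real exponents $\ell$.

\begin{lemma}\label{lem:exp}
Let $E\neq0$ be an exponential polynomial.
\begin{itemize}
\item[(i)] Every sequence of translates $E(s+it_n)$ has a subsequence which
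converges locally uniformly to a non-zero exponential polynomial. If $E$ has no
zero in an open vertical strip, neither has the limit, and $|E|$ is bounded away
from $0$ in every closed substrip.
\item[(ii)] Let $E(s_0)=0$. Suppose that $\Phi$ is holomorphic for large $t$ in a
vertical strip around $s_0$, and that $\Phi-E\to0$ uniformly there as
$t\to\infty$. Then for every $\eps>0$ and large $T$, the function $\Phi$ has
$\gg T$ zeros with $|\sigma-\re s_0|<\eps$ and $0<t\leq T$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), pass to a subsequence along which all $e^{i\ell t_n}$ converge, and
apply Hurwitz's theorem. For (ii), choose a small circle about $s_0$ on which
$|E|\geq3\kappa>0$. By almost periodicity, every interval of some fixed length
contains a number $t_0$ with $|E(s+it_0)-E(s)|\leq\kappa$ on this circle. For
large $t_0$, Rouch\'e's theorem gives a zero of $\Phi(s+it_0)$ inside the circle.
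\end{proof}

\section{The main result}\label{sec:main}

Let $f$ be self-dual. For $A>0$ let $Z(A,T)$ be the number of zeros of
$\Lambda(f,s)$ with $|\sigma-k/2|\leq A$ and $0<t\leq T$, counted with
multiplicity. Let $Z_0(T)$ be the number of those which are simple and lie on the
critical line. We say that $f$ satisfies the \emph{asymptotic Riemann hypothesis}
if $Z(A,T)-Z_0(T)$ is bounded for every $A$. The zeros with $t<0$ are covered by
passing to the self-dual form $\overline{f(-\bar z)}$. Implied constants may
depend on $f$ and $A$.

\begin{theorem}\label{th:infty}
Suppose that $f$ has a pole at $\infty$, and let $D$ be as in \eqref{eq:GD}.
\begin{itemize}
\item[(i)] Both $Z(A,T)$ and $Z_0(T)$ are equal to $\frac T\pi\log T+O(T)$.
\item[(ii)] If $D$ has no zero with $\sigma>k/2-\delta$ for some $\delta>0$, then
$f$ satisfies the asymptotic Riemann hypothesis.
\item[(iii)] If $D(s_0)=0$ and $\re s_0>k/2$, then for every $\eps>0$ there are
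$\gg T$ zeros of $\Lambda(f,s)$ with $|\sigma-\re s_0|<\eps$ and $0<t\leq T$.
\end{itemize}
\end{theorem}

Theorem~\ref{th:intro} is the case $k=0$, $N=1$, $\Gamma=\SL_2(\Z)$.

\begin{example}
Part (ii) applies whenever the principal part has a single term. This includes
the partition generating function $1/\eta$, with $k=-1/2$ and $N=1$. It also
includes the twists $\sum_{n\neq0}\chi(n)c(n)q^n$ of $j$ by primitive characters
$\chi$ modulo $M$, which are self-dual of level $M^2$.
\end{example}

Now suppose that $f$ has a pole, but none at $\infty$. For a negative rational
number $r=-d/c$, with coprime positive integers $c$ and $d$, put
\[
\mu_r=\frac{2\pi\nu_r}{cd}.
\]
Every $\Gamma$-orbit of cusps contains negative numbers, and $\nu_r$ takes
finitely many values. Hence $\mu=\max_r\mu_r$ exists and is positive, and the set
$\calR$ of those $r$ with $\mu_r=\mu$ is finite. With $\gamma$ as in
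\eqref{eq:cusp} we define
\begin{equation}\label{eq:E}
\begin{aligned}
E(s)&=\sum_{r\in\calR}\alpha_r\big(\sqrt N|r|\big)^s,\\
\alpha_r&=e^{-\pi ik/4}d^{-k}a_\gamma(-\nu_r)\,
e\Big(\frac{\nu_r}{2cd}-\frac{\nu_ra}{c}\Big).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:other}
Suppose that $f$ has a pole, but none at $\infty$. Write $s=k/2+i\tau$ with
$\tau\in\C$. As $t\to\infty$, we have uniformly in vertical strips
\begin{equation}\label{eq:asym}
\Lambda(f,s)=\sqrt\pi\,\mu^{\frac14-\frac k2}\,\tau^{\frac k2-\frac34}\,
e^{-\frac{\pi\tau}2+2\sqrt{\mu\tau}}\,\big(E(s)+o(1)\big).
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[(i)] We have $Z(A,T)=O(T)$. If $\#\calR=1$, then $Z(A,T)$ is bounded.
\item[(ii)] If all zeros of $E$ lie on the critical line, and $|E|+|E'|$ is
bounded away from $0$ there, then $f$ satisfies the asymptotic Riemann
hypothesis. This is always the case if $\calR$ consists of two points $r_1,r_2$,
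and then $Z_0(T)=\frac{T}{2\pi}|\log(r_1/r_2)|+O(1)$.
\item[(iii)] If $E(s_0)=0$ and $\re s_0\neq k/2$, then for every $\eps>0$ there
are $\gg T$ zeros of $\Lambda(f,s)$ with $|\sigma-\re s_0|<\eps$ and
$0<t\leq T$.
\end{itemize}
\end{theorem}

\begin{example}
For an eta quotient $\prod_m\eta(mz)^{e_m}$ and $r=-d/c$ we have
\[
\nu_r=-\frac1{24}\sum_m\frac{e_m\gcd(c,m)^2}{m}.
\]
The function $b$ is self-dual of level $6$. For $\gcd(c,6)=1,2,3,6$ we find
$\nu_r=-\frac16,\frac13,\frac12,-1$. Hence $\calR=\{-\frac12,-\frac13\}$, and
Theorem~\ref{th:b} follows.

The function $(\eta(z)\eta(4z)/\eta(2z)^2)^{24}$ is self-dual of level $4$, and
here $\calR=\{-\frac12\}$. Its Mellin transform has only finitely many zeros in
any vertical strip.
\end{example}

\begin{remark}\label{rem:border}
The two theorems cover all self-dual forms with a pole. They decide the
asymptotic Riemann hypothesis except in two borderline cases. In
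Theorem~\ref{th:infty}, the real parts of the zeros of $D$ may have supremum
exactly $k/2$. In Theorem~\ref{th:other}, all zeros of $E$ may lie on the line
while $|E|+|E'|$ has infimum $0$ there.
\end{remark}

\section{Forms with a pole at infinity}

In this section we prove Theorem~\ref{th:infty}. We abbreviate
$\Lambda=\Lambda(f,\cdot)$. By Stirling's formula we have, in vertical strips and
for $t\to\infty$,
\begin{align}
|G(s)|&\asymp t^{\sigma-1/2}e^{\pi t/2},\qquad
\frac{G'}{G}(s)=\log t+O(1),\label{eq:Gabs}\\
\arg G(s)&=t\log\frac{t\sqrt N}{2\pi e}-\frac{\pi\sigma}{2}-\frac\pi4+O(1/t)
\pmod{2\pi}.\label{eq:Garg}
\end{align}
Together with Lemma~\ref{lem:I}(ii) this gives
\begin{equation}\label{eq:right}
\Lambda(s)/G(s)=D(s)+O\big(t^{k-2\sigma}\big).
\end{equation}

\subsection{The number of zeros}

Since $Z_0(T)\leq Z(A,T)$, we begin with an upper bound for the latter.

\begin{lemma}\label{lem:upper}
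We have $Z(A,T)\leq\frac T\pi\log T+O(T)$.
\end{lemma}

\begin{proof}
Let $n_0$ be the least $n>0$ with $a(-n)\neq0$. Choose $\sigma_1>k/2+A$ such that
$|D(s)n_0^s/a(-n_0)-1|\leq1/2$ on the line $\sigma=\sigma_1$. By
\eqref{eq:right}, $\Lambda$ has no zero on this line above some height $t_1$. By
\eqref{eq:Garg}, its argument increases by $T\log T+O(T)$ between the heights
$t_1$ and $T$.

We may assume that $t_1$ and $T$ are not ordinates of zeros. The function
$h(s)=\Lambda(s+iT)/\Lambda(\sigma_1+iT)$ is $T^{O(1)}$ on any fixed disc about
$\sigma_1$. Jensen's formula for $h(s)+\overline{h(\bar s)}$ shows that $\re h$
has $O(\log T)$ zeros on $[k/2,\sigma_1]$. Hence the argument of $\Lambda$ changes
by $O(\log T)$ from $\sigma_1+iT$ to $k/2+iT$. We apply the argument principle to
the rectangle $k-\sigma_1\leq\sigma\leq\sigma_1$, $t_1\leq t\leq T$. Its left and
right halves contribute equally because $\Lambda^*=\Lambda$, and the bound
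follows.
\end{proof}

\begin{lemma}\label{lem:sign}
The real function $\Lambda(k/2+it)$ has at least $\frac T\pi\log T-O(T)$ sign
changes in $0<t\leq T$.
\end{lemma}

\begin{proof}
Choose $\varphi\in\R$ such that $u(t)=\re\big(e^{i\varphi}D(k/2+it)\big)$ is not
identically zero. Then $u$ is a sum of $p\geq1$ non-zero terms
$\beta e^{i\ell t}$ with distinct real $\ell$. The Vandermonde matrix of the
numbers $i\ell$ is invertible, so $\max_{l<p}|u^{(l)}(t)|\geq2\kappa$ for all $t$
and some $\kappa>0$. The derivatives of $u$ are bounded. Hence there is a
$\delta_0>0$ such that on every interval $U$ of length $\delta_0$ we have
$|u^{(l)}|\geq\kappa$ for some $l<p$ depending on $U$. By Rolle's theorem, $u$
has at most $l$ zeros in $U$.

Let $\theta(t)$ be a continuous argument of $G(k/2+it)$. Then
$\theta'(t)=\log t+O(1)$. For large $m$ define $t_m$ by
$\theta(t_m)=\varphi+m\pi$. There are $\frac T\pi\log T+O(T)$ such points up to
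$T$, their spacing is $\asymp1/\log t_m$, and
\begin{equation}\label{eq:gram}
\Lambda(k/2+it_m)=2(-1)^m|G(k/2+it_m)|\,u(t_m)+O(1).
\end{equation}
Call $t_m$ bad if $|u(t_m)|\leq e^{-t_m}$. Suppose that an interval $U$ as above,
at height $t$, contains $l+1$ bad points. The divided difference of $u$ at these
points is $O(e^{-t}\log^lt)$. It is also a value of $u^{(l)}/l!$ on $U$, which is
impossible for large $t$. So there are $O(T)$ bad points up to $T$.

Consequently, for all but $O(T)$ of the points $t_m\leq T$, neither $t_m$ nor
$t_{m+1}$ is bad and $u$ has no zero between them. Since $\pi/2>1$, the first
term of \eqref{eq:gram} dominates at both points when $m$ is large. Thus
$\Lambda$ changes sign between them.
\end{proof}

The number of distinct zeros on the line therefore differs by $O(T)$ from the
number of all zeros in the strip counted with multiplicity. This proves
Theorem~\ref{th:infty}(i).

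\subsection{The exceptional zeros}

Part (iii) follows from \eqref{eq:right} and Lemma~\ref{lem:exp}(ii), applied to
$\Phi=\Lambda/G$.

Assume the hypothesis of (ii), and let $A\geq\delta$. By
Lemma~\ref{lem:exp}(i), $|D|$ is bounded away from $0$ for
$-\delta/2\leq\sigma-k/2\leq A$. So \eqref{eq:right} excludes zeros with large
$t$ and $\delta/4\leq\sigma-k/2\leq A$. The symmetry $\Lambda^*=\Lambda$ excludes
their mirror images.

For $|\sigma-k/2|\leq\delta/2$ we have $I=GD\,(1+O(e^{-t}))$. Cauchy's estimate
and \eqref{eq:Gabs} give
\[
\re\frac{I'}{I}(s)=\log t+O(1)>0
\qquad\text{for } |\sigma-k/2|\leq\delta/4 \text{ and large } t.
\]
Thus $|I(\sigma+it)|$ is strictly increasing in $\sigma$ in this range. At a zero
of $\Lambda=I+I^*$ we have $|I(\sigma+it)|=|I(k-\sigma+it)|$, and so
$\sigma=k/2$. At such a zero $\overline{I(s)}=-I(s)$, whence
\[
\Lambda'(s)=I'(s)-\overline{I'(s)}=2I(s)\re\frac{I'}{I}(s)\neq0 .
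\]
This completes the proof of Theorem~\ref{th:infty}.\qed

\section{Forms with poles at other cusps}

We now prove Theorem~\ref{th:other}. We have $\nu_\infty\leq0$. By
\eqref{eq:selfdual}, $f(iy)$ grows at most polynomially as $y\to0$, and so
$\nu_0\leq0$ as well. Let $s$ lie in a fixed vertical strip, let $t$ be large,
and put
\[
\eps=\sqrt{\mu/t},\qquad X=\sqrt{\mu t}=t\eps=\mu/\eps,\qquad
w_0=e^{i(\pi/2-\eps)} .
\]
With $a_0=a(0)$ we have
\begin{equation}\label{eq:ray}
\begin{aligned}
\Lambda(f,s)={}&\int_0^{w_0}\big(F(w)-\bar a_0w^{-k}\big)w^{s}\frac{dw}{w}
+\int_{w_0}^{w_0\infty}\big(F(w)-a_0\big)w^{s}\frac{dw}w\\
&+\frac{\bar a_0w_0^{s-k}}{s-k}-\frac{a_0w_0^s}{s}.
\end{aligned}
\end{equation}
Indeed, with $1$ in place of $w_0$ this follows from the definition and
\eqref{eq:selfdual}, and the right hand side has derivative $0$ with respect to
$w_0$ in the right half plane.

On the path of integration, $z=iw/\sqrt N$ has argument $\pi-\eps$, and
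\begin{equation}\label{eq:ws}
|w^s|=|w|^\sigma e^{-\pi t/2+X}.
\end{equation}
For a negative rational $r=-d/c$ we parametrize the path by $z=re^{-i\zeta}$,
where $\zeta=\eps+iu$ and $u\in\R$. Then $dw/w=du$, and
\begin{equation}\label{eq:gammaz}
cz+d=d\,(1-e^{-i\zeta}),\qquad
\gamma z=\frac ac-\frac1{2cd}+\frac{i}{2cd}\cot\frac\zeta2 .
\end{equation}
The \emph{major arcs} are the pieces $|u|\leq\eps$ for $r\in\calR$. They are
disjoint when $t$ is large.

\subsection{The minor arcs}

\begin{lemma}\label{lem:minor}
There is a $\kappa>0$ such that $\Lambda(f,s)$ differs from the integral of
$F(w)w^{s-1}dw$ over the major arcs by $O(e^{-\pi t/2+(2-\kappa)X})$.
\end{lemma}

\begin{proof}
For $|w|\geq\eps^{-2}$ on the path we have $\re w\geq\frac12|w|^{1/2}$, and
$F(w)-a_0$ decreases exponentially in $\re w$. By \eqref{eq:ws}, this part of
\eqref{eq:ray} is $O(e^{-\pi t/2+X})$. The same holds for $|w|\leq\eps^2$, by
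\eqref{eq:selfdual}. The remaining terms which involve $a_0$ are
$t^{O(1)}e^{-\pi t/2+X}$.

Let $\eps^2\leq|w|\leq\eps^{-2}$, with $w$ outside the major arcs. Choose $\gamma$
such that $\gamma z$ lies in the standard fundamental domain, and put
$r=\gamma^{-1}\infty$ and $Y=\im\gamma z$. Since $Y\leq\max(y,1/y)$, the bound
\eqref{eq:growth} gives $|f(z)|\leq t^{O(1)}e^{2\pi\nu_rY}$. If $\nu_r\leq0$, and
in particular if $r$ is $0$ or $\infty$, this is $t^{O(1)}$. The case $r>0$ does
not occur, since then $|cz+d|^2\geq c^2|z|^2+d^2\geq2|z|$ and $Y\leq\eps/2$.

Finally let $r<0$ and $\nu_r>0$. By \eqref{eq:gammaz},
\[
2\pi\nu_rY=\frac{\mu_r\sin\eps}{2(\cosh u-\cos\eps)} .
\]
This is at most $\mu_r/\eps$ for all $u$, and at most $\mu_r/(2\eps)$ for
$|u|\geq\eps$. Only finitely many $r$ satisfy $\mu_r>\mu/2$. Hence there is a
$\kappa>0$ with $2\pi\nu_rY\leq(1-2\kappa)X$ outside the major arcs. The lemma
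follows from \eqref{eq:ws}.
\end{proof}

\subsection{The major arcs}

Let $r\in\calR$ and $|u|\leq\eps$. Then $\im\gamma z\gg1/\eps$, so the leading
term of \eqref{eq:cusp} dominates. From \eqref{eq:gammaz} and
$\frac12\cot\frac\zeta2=\frac1\zeta+O(\eps)$ we obtain
\begin{align*}
F(w)&=e^{-\pi ik/4}\alpha_r\,\zeta^{-k}e^{\mu/\zeta}\,(1+O(\eps)),\\
w^s&=\big(\sqrt N|r|\big)^se^{\pi is/2}e^{t\zeta}\,(1+O(\eps)).
\end{align*}
Note that $e^{-\pi ik/4}e^{\pi is/2}=e^{-\pi\tau/2}$. Writing $\zeta=\eps(1+iv)$,
we have $\mu/\zeta+t\zeta=2X-Xv^2/(1+iv)$. So the major arc at $r$ contributes
\[
\alpha_r\big(\sqrt N|r|\big)^se^{-\pi\tau/2+2X}\eps^{1-k}
\int_{-1}^1\frac{1+O(\eps)}{(1+iv)^{k}}\exp\Big(-\frac{Xv^2}{1+iv}\Big)dv .
\]
The integrand is $O(e^{-Xv^2/2})$. After the substitution $v\mapsto v/\sqrt X$,
dominated convergence shows that the integral is $\sqrt{\pi/X}\,(1+o(1))$. We sum
over $r\in\calR$ and apply Lemma~\ref{lem:minor}. Since $\tau=t+O(1)$, we may
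replace $t$ by $\tau$ in $\eps^{1-k}X^{-1/2}e^{2X}$ at the cost of a factor
$1+o(1)$. This proves \eqref{eq:asym}.

\subsection{The zeros}

Let $\Phi$ be the quotient of $\Lambda(f,s)$ by the factor in front of the bracket
in \eqref{eq:asym}. It is holomorphic for $t>0$, and $\Phi=E+o(1)$. The factor is
real on the critical line, so $\Phi^*=\Phi$. Hence the exponential polynomial
$E-E^*$ tends to $0$ as $t\to\infty$. By Lemma~\ref{lem:exp}(i), $E^*=E$.

By the same lemma, every sequence $t_n\to\infty$ has a subsequence along which
$\Phi(s+it_n)$ and $E(s+it_n)$ converge locally uniformly to one non-zero entire
function $E_\infty$. By Hurwitz's theorem, the number of zeros of $\Phi$ with
$|\sigma-k/2|\leq A$ and $T\leq t\leq T+1$ is therefore bounded. If $\#\calR=1$,
then $|E|$ is bounded away from $0$ in the strip. This gives (i).

Under the hypothesis of (ii), every limit $E_\infty$ has only simple zeros, and
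they lie on the critical line. Suppose that $\Phi$ has zeros $s_n=\sigma_n+it_n$,
with $\sigma_n$ bounded and $t_n\to\infty$, each of which is multiple or off the
line. Along a subsequence $\sigma_n$ tends to a zero of $E_\infty$, hence to
$k/2$. Since $k-\bar s_n$ is also a zero of $\Phi$, the function $E_\infty$ has a
multiple zero at $k/2$. This is a contradiction.

If $\calR=\{r_1,r_2\}$, then $E^*=E$ forces
$E(k/2+i\tau)=\beta e^{i\ell\tau}+\bar\beta e^{-i\ell\tau}$, with $\beta\neq0$ and
$2\ell=|\log(r_1/r_2)|$. This function satisfies the hypothesis, and its zeros
have spacing $\pi/\ell$. Rouch\'e's theorem gives the formula for $Z_0(T)$.
Finally, (iii) is Lemma~\ref{lem:exp}(ii). This completes the proof of
Theorem~\ref{th:other}.\qed

\section{The case of the $j$-invariant}

It remains to prove Theorem~\ref{th:j}. We take $f=j-744$, $k=0$ and $N=1$, and we
write $\Lambda(s)=\Lambda(j,s)$. By symmetry it suffices to consider $\sigma\geq0$
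and $t\geq0$. From \eqref{eq:Lj} and \eqref{eq:Eneg} we obtain
\begin{equation}\label{eq:CPR}
\Lambda(s)=C(s)+P(s)-R(s),
\end{equation}
where
\begin{align*}
C(s)&=G(s)+G(-s),\\
P(s)&=\int_1^\infty\sum_{n\geq1}c(n)e^{-2\pi ny}\,(y^s+y^{-s})\frac{dy}y,\\
R(s)&=\sum_{m\geq1}\frac{(2\pi)^m}{m!}\Big(\frac1{m+s}+\frac1{m-s}\Big).
\end{align*}

\subsection{Estimates for the three terms}

\begin{lemma}\label{lem:PR}
\begin{itemize}
\item[(i)] We have $|P(s)|<130$ for $|\sigma|\leq\frac12$, and $|\im P(s)|<10$ for
$\sigma=\frac12$.
\item[(ii)] We have $|R(s)|<1070/t$ for $t>0$, and $\im R(\frac12+it)\geq0$ for
$t\geq0$.
\item[(iii)] We have $\re R(\frac12+it)>166$ for $0\leq t\leq\frac74$, and
$R(\sigma)>150$ for $0\leq\sigma\leq\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x_n=c(n)e^{-2\pi n}>0$. Then $x_1<367.7$, and $j(i)=1728$ gives
$\sum_{n\geq1}x_n=984-e^{2\pi}<448.6$. For $y\geq1$ and $|\sigma|\leq\frac12$ we
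have $|y^s+y^{-s}|\leq2y$. Hence
\[
|P(s)|\leq\sum_{n\geq1}\frac{x_n}{\pi n}<\frac{448.6+367.7}{2\pi}<130 .
\]
For $\sigma=\frac12$ we have $|\im(y^s+y^{-s})|\leq y^{1/2}-y^{-1/2}\leq y-1$.
Hence
\[
|\im P(s)|\leq\sum_{n\geq1}\frac{x_n}{4\pi^2n^2}
<\frac{448.6+3\cdot367.7}{16\pi^2}<10 .
\]

The first claim of (ii) follows from $e^{2\pi}-1<535$, and the second holds term
by term. For (iii) we use
\[
\re R(\tfrac12+it)=\sum_{m\geq1}\frac{(2\pi)^m}{m!}
\Big(\frac{m+\frac12}{(m+\frac12)^2+t^2}+\frac{m-\frac12}{(m-\frac12)^2+t^2}\Big).
\]
All terms are positive and decreasing in $t$. At $t=\frac74$ the first ten exceed
\[
2.7,\quad10.8,\quad20.5,\quad27.3,\quad29.2,\quad26.3,\quad20.7,\quad14.4,
\quad9.0,\quad5.1,
\]
and these numbers add up to $166$. Finally,
$R(\sigma)\geq\sum_{m=1}^6 2(2\pi)^m/(m\cdot m!)>150$.
\end{proof}

For $t>0$ we fix the continuous argument
\[
\arg G(s)=\im\Big(\log\Gamma(s)-s\log2\pi-\pi is+\log\big(1+e^{2\pi is}\big)\Big)
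+2\pi,
\]
and we put
\[
\omega(t)=\arg G(\tfrac12+it)+\frac\pi2,\qquad\theta(t)=\arg G(it),\qquad
g(t)=\frac{\sinh\pi t}{\sqrt{2\cosh\pi t}} .
\]
The function $g$ is increasing, and $g(t)\leq\frac12e^{\pi t/2}$. For
$s=\frac12+it$ we have $|\Gamma(s)|^2=\pi/\cosh\pi t$ and
$\Gamma(-s)=-\overline{\Gamma(s)}/s$. Therefore
\begin{equation}\label{eq:Ghalf}
G(s)=-i\,g(t)e^{i\omega(t)},\qquad
G(-s)=\frac{2\pi i}{s}\,g(t)e^{-i\omega(t)} .
\end{equation}

We use Stirling's formula in the form
$\log\Gamma(z)=(z-\frac12)\log z-z+\frac12\log2\pi+\rho(z)$, with
$|\rho(z)|\leq1/(6|z|)$ for $\re z\geq0$; see \cite[5.11(ii)]{NIST}. By the
duplication formula,
$\log\Gamma(z+\frac12)=z\log z-z+\frac12\log2\pi+\rho(2z)-\rho(z)$. Taking $z=it$,
we find
\begin{equation}\label{eq:phase}
|\omega(t)-\omega_0(t)|\leq\frac1{4t},\qquad
\Big|\theta(t)-\omega_0(t)+\frac\pi4\Big|\leq\frac1{6t},
\end{equation}
where $\omega_0(t)=t\log\frac t{2\pi}-t+2\pi$. The function $\omega_0$ is convex
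and has its minimum $0$ at $t=2\pi$. We shall need the values
\begin{equation}\label{eq:values}
\omega_0(\tfrac74)=2.296\ldots,\qquad\omega_0(3)=1.065\ldots,\qquad
\omega_0(8)=0.215\ldots.
\end{equation}

\subsection{The edge of the critical strip}

\begin{lemma}\label{lem:edge}
We have
\begin{itemize}
\item[(i)] $\Lambda(\sigma)<0$ for $0\leq\sigma\leq\frac12$;
\item[(ii)] $\re\Lambda(\frac12+it)<0$ for $0\leq t\leq\frac74$;
\item[(iii)] $\im\Lambda(\frac12+it)<0$ for $\frac74\leq t\leq8$;
\item[(iv)] $\re\,(\Lambda/G)(\frac12+it)>0$ for $t\geq8$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The reflection formula gives
$C(\sigma)=\pi\cot(\pi\sigma)\big(h(-\sigma)-h(\sigma)\big)$, with
$h(\sigma)=(2\pi)^\sigma/\Gamma(1+\sigma)$. Let $\psi=\Gamma'/\Gamma$. On
$[-\frac12,\frac12]$ we have $h'/h\geq\log2\pi-\psi(\frac32)>0$. Hence
$C(\sigma)\leq0$, and $\Lambda(\sigma)<130-150$ by Lemma~\ref{lem:PR}.

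(ii) By \eqref{eq:Ghalf},
\[
|C(\tfrac12+it)|\leq\frac12e^{\pi t/2}\Big(1+\frac{2\pi}{\sqrt{t^2+1/4}}\Big).
\]
The right hand side is increasing, since $t/(t^2+\frac14)\leq1<\frac\pi2$. At
$t=\frac74$ it is less than $35$. Hence $\re\Lambda<35+130-166<0$.

(iii) By \eqref{eq:Ghalf} we have $\im C(\frac12+it)=-g(t)H(t)$, where
\[
H=U\cos\omega+V\sin\omega,\qquad
U(t)=1-\frac{\pi}{t^2+1/4},\qquad V(t)=\frac{2\pi t}{t^2+1/4}.
\]
In view of Lemma~\ref{lem:PR} it suffices to show that $gH\geq10$. For
$t\geq\frac74$, the function $U$ is positive and increasing, and $V$ is positive
and decreasing.

Let $\frac74\leq t\leq3$. Then \eqref{eq:phase} and \eqref{eq:values} give
$0.9<\omega<2.44$, so that $\sin\omega>0.64$ and $\cos\omega>-0.77$. Thus
$H>0.64V-0.77U$. This lower bound is decreasing in $t$. It exceeds $1.38$ at
$t=\frac94$ and $0.79$ at $t=3$. As $g(\frac74)>7.8$ and $g(\frac94)>17$, we get
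$gH>10$ both on $[\frac74,\frac94]$ and on $[\frac94,3]$.

Let $3\leq t\leq8$. Then $-\frac1{12}\leq\omega<1.15$, while $U>0.66$ and
$0.78<V<2.04$. If $\omega\geq0$, then $H>0.66(\cos\omega+\sin\omega)\geq0.66$. If
$\omega<0$, then $H>0.66\cdot0.99-2.04/12>0.48$. Since $g(3)>55$, we have again
$gH>10$.

(iv) For $t\geq8$ we have $g(t)>10^5$, and $|P-R|<264$ by Lemma~\ref{lem:PR}. So
\eqref{eq:Ghalf} gives $|\Lambda/G-1|<2\pi/8+264\cdot10^{-5}<1$.
\end{proof}

\subsection{The zeros in the critical strip}

We compare the number of sign changes on the critical line with the total number
of zeros. By \eqref{eq:phase} and \eqref{eq:values} we have $\theta(8)<0$, and
$\theta(t)\to\infty$. For $m\geq0$ let $t_m$ be the least $t>8$ with
$\theta(t)=m\pi$. Then $t_0<t_1<\cdots$.

\begin{lemma}\label{lem:line}
The function $\Lambda(it)$ has at least $m+1$ sign changes in $0<t<t_m$.
\end{lemma}

\begin{proof}
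We have $C(it)=2|G(it)|\cos\theta(t)$. For $t\geq8$,
\[
|G(it)|=\cosh(\pi t)\sqrt{\frac{\pi}{t\sinh\pi t}}
\geq\sqrt{\frac{\pi}{2t}}\,e^{\pi t/2}>10^5,
\]
while $|P(it)-R(it)|<264$. So $\Lambda(it_l)$ has sign $(-1)^l$ for every
$l\geq0$. Moreover $\Lambda(0)<0$ by Lemma~\ref{lem:edge}(i).
\end{proof}

\begin{lemma}\label{lem:box}
For large $m$, the function $\Lambda$ has exactly $m+1$ zeros, counted with
multiplicity, in the rectangle $|\sigma|\leq\frac12$, $0\leq t\leq t_m$.
\end{lemma}

\begin{proof}
We follow a continuous argument of $\Lambda$ along the path
\[
0\longrightarrow\tfrac12\longrightarrow\tfrac12+it_m\longrightarrow it_m,
\]
starting from $\arg\Lambda(0)=-\pi$. By parts (i) and (ii) of
Lemma~\ref{lem:edge}, it stays in $(-\frac{3\pi}2,-\frac\pi2)$ up to the point
$\frac12+\frac74i$. By part (iii), it then stays in $(-\pi,0)$ up to
$\frac12+8i$. At that point $\arg G=\omega(8)-\frac\pi2$ also lies in $(-\pi,0)$,
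so the two arguments differ by less than $\pi$. Part (iv) now shows that
\begin{equation}\label{eq:close}
|\arg\Lambda-\arg G|<\pi/2
\end{equation}
on the rest of the vertical segment.

Let $s=\sigma+it_m$ with $0\leq\sigma\leq\frac12$. We have
$G(-s)=\overline{G(-\sigma+it_m)}$. By \eqref{eq:Garg}, the argument of
$G(-s)/G(s)$ is $-2\theta(t_m)+O(1/t_m)$ modulo $2\pi$. For large $m$ this
quotient therefore has positive real part. Since $(P-R)/G\to0$, we have
$\re(\Lambda/G)>0$ on the last segment, and \eqref{eq:close} persists there. As
$\Lambda(it_m)$ is real, we arrive at $\arg\Lambda(it_m)=m\pi$.

Thus $\Lambda$ does not vanish on the path, and its argument increases by
$(m+1)\pi$. Since $\Lambda(-\bar s)=\overline{\Lambda(s)}$, the other half of the
boundary contributes the same amount. The argument principle gives the result.
\end{proof}

By Lemmas~\ref{lem:line} and~\ref{lem:box}, all zeros in these rectangles are
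simple and lie on the critical line. The counting formula follows from
\eqref{eq:phase}, because $\theta$ is increasing for large $t$. This proves
Theorem~\ref{th:j}(i).

\subsection{The zeros outside the critical strip}

Let $\sigma\geq\frac12$. We first show that the zeros have bounded imaginary part.
By Stirling's formula and the reflection formula,
$\re\psi(x+it)\geq\log t-O(1)$ uniformly for $x\in\R$ and $t\geq1$. For large $t$,
independently of $\sigma$, we obtain
\[
\Big|\frac{G(-s)}{G(s)}\Big|
=\exp\Big(-\int_{-\sigma}^\sigma\big(\re\psi(x+it)-\log2\pi\big)\,dx\Big)
\leq\frac12 .
\]
Put $M(\sigma)=(2\pi)^{-\sigma}\Gamma(\sigma)$. This function is bounded away from
$0$, so $|P(s)|+|R(s)|\ll M(\sigma)$ for $t\geq1$. On the other hand,
$|\Gamma(s)|\geq\Gamma(\sigma)(\cosh\pi t)^{-1/2}$ for $\sigma\geq\frac12$; see
\cite[5.6.7]{NIST}. Hence $|G(s)|\gg e^{\pi t/2}M(\sigma)$. By \eqref{eq:CPR},
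there are no zeros with $\sigma\geq\frac12$ above some height.

Now let $t$ be bounded and $\sigma\to\infty$. Then $I(-s)=O(1)$ by
Lemma~\ref{lem:I}(i). In $I(s)$ we use \eqref{eq:Eneg} for the term $n=-1$ and
\eqref{eq:Epos} for the term $n=1$. The terms with $n\geq2$ contribute
$O((4\pi)^{-\sigma}\Gamma(\sigma))$. It follows that
\[
\frac{\Lambda(s)}{(2\pi)^{-s}\Gamma(s)}=\cos\pi s+196884+o(1)
\]
uniformly. The function $\cos\pi s+196884$ has period $2$. Its zeros are simple
and lie at the points $2n+1\pm\frac i\pi\arcosh(196884)$ with $n\in\Z$. Rouch\'e's
theorem and the symmetry $s\mapsto-s$ give Theorem~\ref{th:j}(ii).\qed

\end{document}
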